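\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{C})}
\newcommand{\vs}{\varsigma}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{$(1,k)$ conformal blocks and the RH problem\\ without fusion matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bershtein, Grigorev and Shchechkin showed that Fourier series of Virasoro
conformal blocks at the $(1,k)$ central charge solve a modified
Riemann--Hilbert problem, provided these series exist as analytic functions.
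We give a simpler proof, for all $k$ and any number of punctures, in which no
fusion matrix is computed or quoted. It rests on contiguity of hypergeometric
series and on the maximum principle.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Context.}
Gamayun, Iorgov and Lisovyy \cite{GIL12} found that the Painlev\'e VI tau
function is a Fourier series of $c=1$ conformal blocks. Iorgov, Lisovyy and
Teschner \cite{ILT14} explained this by inserting two degenerate fields: the
series then has constant monodromy and solves a Riemann--Hilbert (RH) problem.
Bershtein, Grigorev and Shchechkin \cite{BGS26} extended the construction to
\begin{equation}\label{eq:c}
c=1-6(k-1)^2/k,\qquad k\in\Z_{>0}.
\end{equation}
Their main theorem \cite[Theorem 4.4]{BGS26} says that the series solves an RH
problem with local exponents $\theta_i$ and $1-k-\theta_i$, and that its
parameters are Fenchel--Nielsen coordinates of the monodromy. The theorem is
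conditional on the existence of the series as analytic functions.

Their proof, the only one we know for general $k$, starts from three fusion
relations between a degenerate field and an arbitrary descendant vertex
operator, quoted from \cite{ILT14}. A Wick rotation of the normalization of
\cite{PT99} brings the three matrices to trigonometric form, and their
periodicity is read off from the entries. A free field realization gives the
behavior at the second degenerate field.

\paragraph{Results of the paper.}
We prove the same theorem (Theorem~\ref{thm:main}) directly from the
commutation relation of a primary field and the BPZ equation. There are two
steps.

First, up to a common factor and periodic factors, the four-point blocks with a
degenerate field are sums of \emph{one} function $\gamma(r)x^r$ over four cosets
of $\Z$. A unit shift of a parameter multiplies $\gamma$ by a linear function of
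$r$, so it acts on all four sums by the same differential operator. The matrix
connecting them is therefore periodic, and we never need its entries.

Second, near a puncture $t_i$ every term of the correlator is then a holomorphic
function times \emph{one} fixed matrix $Y_i$. The maximum principle sums these
holomorphic functions. This gives the analytic continuation, the gluing and the
local behavior at once.

Descendant vertex operators, the fusion channel at $t_i$ and free fields are not
used. We assume only that the defining series converge; their continuation in
$z$ is part of the conclusion.

\paragraph{Discussion.}
The plan of making the connection matrix periodic and then summing over shifts
is due to \cite{ILT14} and, for $k>1$, to \cite{BGS26}. The contiguity principle
goes back to Gauss. The function $\gamma$ and its coset sums appear in this form
in Golyshev--Mellit \cite{GoM09}; see also \cite{MN19} for periodic connection
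matrices. Reduction to highest weight vectors is standard \cite{BPZ84}, and
three-point solutions serve as local models for $c=1$ in \cite{GM16,GL18}.

We do not prove convergence, which is conjectured in \cite{BGS26}; see
\cite{LF26} for recent results on individual instanton sums. Nor do we revisit
the further results of \cite{BGS26} that are special to $k=2$.

\paragraph{Plan of the paper.}
Sections~\ref{sec:RH} and~\ref{sec:CFT} define the RH problem and the
correlators. Section~\ref{sec:sol} contains the proof. Appendix~\ref{app} adds
that the holomorphic factors at the punctures are generically invertible, which
the proof in \cite{BGS26} does not address.

\section{The modified Riemann--Hilbert problem}\label{sec:RH}

\paragraph{Parameters.}
Fix $k\ge1$ and $n\ge3$, and write $\theta^+=\theta$, $\theta^-=1-k-\theta$.
Fix complex numbers $\theta_1,\dots,\theta_n$ and
$\sigma_2,\dots,\sigma_{n-2}$, and put $\sigma_1=\theta_1$,
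$\sigma_{n-1}=\theta_n^-$. We assume that they are generic in the following
sense:
\begin{equation}\label{eq:gen}
2\theta_j,\quad 2\sigma_{j-1},\quad 2\sigma_j,\quad
\theta_j\pm\sigma_{j-1}\pm\sigma_j\ \notin\ \Z\qquad(2\le j\le n-1).
\end{equation}

\paragraph{Dissection.}
Let $0<|t_1|<\dots<|t_n|<\infty$. Cut the sphere along a path through
$t_1,\dots,t_n$ on which $|z|$ increases. A branch of the logarithm along this
path defines the powers of the $t_i$. Powers of $z$ are taken with
$0<\arg(z/t_i)<2\pi$ on the circle $|z|=|t_i|$. These circles, for
$2\le i\le n-1$, divide the cut sphere into regions $K_1,\dots,K_{n-1}$, with
$0\in K_1$ and $\infty\in K_{n-1}$.

\begin{definition}[{\cite[Definition 4.3]{BGS26}}]\label{def:RH}
Let $C_2,\dots,C_{n-1}\in\SL$. Holomorphic $2\times2$ matrix functions $\Phi_i$
on $K_i$ solve the $k$-modified RH problem if:
\begin{enumerate}
\item $\Phi_{i-1}=\Phi_iC_i$ on the circle $|z|=|t_i|$, $z\neq t_i$;
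\item counterclockwise continuation across the cut multiplies $\Phi_i$ on the
right by $\diag(e^{2\pi\ri\sigma_i},e^{-2\pi\ri\sigma_i})$;
\item near $t_i$ the adjacent functions have the form
\[
H_i(z)\diag\big((z-t_i)^{\theta_i^+},(z-t_i)^{\theta_i^-}\big)E,
\]
where $H_i$ is holomorphic at $t_i$ and $E\in\SL$ is constant on each side of
the cuts and circles.
\end{enumerate}
\end{definition}

\paragraph{Fenchel--Nielsen coordinates.}
The matrices in 1 and 2 define an $\SL$ local system with Fenchel--Nielsen
lengths $\sigma_j$. It lies in the $\boldsymbol\theta$-leaf if its monodromy
around each $t_i$ has trace $2\cos2\pi\theta_i$. Its angles are
$s_2,\dots,s_{n-2}$ if
\begin{equation}\label{eq:FN}
C_j=\diag(s_j^{1/2},s_j^{-1/2})\,\check C_j,\qquad s_{n-1}=1,
\end{equation}
where the $\check C_j$ describe a reference local system. As in \cite{BGS26},
the reference is the monodromy of the correlators below with all $s_j=1$.

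\section{Vertex operators and correlators}\label{sec:CFT}

\subsection{Vertex operators}

\paragraph{Primary and degenerate fields.}
We recall standard facts \cite{BPZ84,DMS97}. Let $\M_\sigma$ be the Verma module
with central charge \eqref{eq:c} and highest weight
$\Delta_\sigma=\sigma(\sigma+k-1)/k$. It is irreducible for $2\sigma\notin\Z$.
Between two such modules there is a unique operator
$V=V^\theta_{\rho,\sigma}(t)$, from $\M_\sigma$ to $\M_\rho$, with
\begin{equation}\label{eq:prim}
[L_m,V]=\big(t^{m+1}\partial_t+(m+1)\Delta_\theta t^m\big)V,\qquad
\langle\rho|V|\sigma\rangle=N\,t^{\Delta_\rho-\Delta_\theta-\Delta_\sigma},
\end{equation}
for any given constant $N$. The degenerate fields $\psi_\vs(z)$, $\vs=\pm$, are
the cases $\theta=k/2$, $\rho=\sigma+\vs k/2$. They have weight
$\delta=(3k-2)/4$, satisfy $\partial^2\psi_\vs=k:\!T\psi_\vs\!:$, and
\[
\psi_\vs(z)|\sigma\rangle
=N^\vs(\sigma)\,z^{\sigma^\vs}\big(|\sigma+\vs k/2\rangle+O(z)\big).
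\]

\paragraph{BPZ equation.}
Let $V(t)$ be primary of weight $\Delta_\theta$. The matrix element of
$V(t)\psi_\vs(z)$ or $\psi_\vs(z)V(t)$ between $\langle\rho|$ and
$|\sigma\rangle$ is $t^\kappa y(z/t)$, where
$\kappa=\Delta_\rho-\Delta_\theta-\Delta_\sigma-\delta$ and the formal series
$y(x)$ solves
\begin{equation}\label{eq:BPZ}
\frac1k\,y''+\Big(\frac1x+\frac1{x-1}\Big)y'
=\Big(\frac{\Delta_\sigma}{x^2}+\frac{\Delta_\theta}{(x-1)^2}
+\frac{\kappa}{x(x-1)}\Big)y .
\end{equation}
The exponents are $\sigma^\pm$ at $0$ and $\theta^\pm$ at $1$, and the powers of
$x$ at $\infty$ are $(\rho\mp k/2)^\pm$. So $y=(1-x)^\theta h$ turns
\eqref{eq:BPZ} into the hypergeometric equation
\begin{equation}\label{eq:hyp}
(D-a_+)(D-a_-)h=x(D-b_+)(D-b_-)h,\qquad D=x\partial_x,
\end{equation}
with
\begin{equation}\label{eq:ab}
a_\pm=\sigma^\pm,\qquad b_\pm=(\rho\mp k/2)^\pm-\theta .
\end{equation}
The same holds with $\theta^-$ in place of $\theta$.

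\paragraph{Normalizations.}
We use those of \cite[Sections 4.1, 4.2]{BGS26}. For degenerate fields
$N^+(\sigma)=1$ and $N^-(\sigma)=\binom{-2\sigma}{k-1}$. For the other fields,
up to a factor depending only on $\theta$,
\begin{multline}\label{eq:N}
N(\rho,\theta,\sigma)=e^{\pi\ri(\rho-\sigma)^2/k}\,
\frac{G_k(2-k-\rho-\theta-\sigma)\,G_k(k+\rho+\theta-\sigma)}{G_k(2-k-2\rho)}\\
\times\frac{G_k(k+\rho-\theta+\sigma)\,G_k(k-\rho+\theta+\sigma)}
{G_k(k+2\sigma)} .
\end{multline}
Here $G_k$ is an elementary factor times a product of Barnes functions. We need
only that it is entire, vanishes only at integers, and obeys
$G_k(x+k)=\Gamma(x)G_k(x)$.

\subsection{Correlators}

\paragraph{Definition.}
Put $\M_{[\sigma]}=\bigoplus_{m\in\Z}\M_{\sigma+mk}$. The periodic vertex
operator $\bar V^\theta(t)$ between two such sums has the operators
$V^\theta_{\rho,\sigma}(t)$ as its blocks. Let $\mathsf p$ act on $\M_\sigma$ by
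the scalar $\sigma$. Fix $\log s_j$ and put
$W_j=s_j^{\mathsf p/k}\,\bar V^{\theta_j}(t_j)$. For $|t_{n-1}|<|z_0|<|t_n|$ and
$1\le i\le n-1$ define
\begin{multline}\label{eq:Phi}
(\Phi_i)_{\vs_0\vs}(z)=(z_0-z)^{2\delta}\,
\langle0|V^{\theta_n}(t_n)\,\psi_{-\vs_0}(z_0)\,W_{n-1}\cdots W_{i+1}\\
\times\psi_\vs(z)\,W_i\cdots W_2\,V^{\theta_1}(t_1)|0\rangle .
\end{multline}
To the right of $\psi_\vs(z)$ the operator $W_j$ maps $\M_{[\sigma_{j-1}]}$ to
$\M_{[\sigma_j]}$. To its left, both classes are shifted by $k/2$. Up to
constants, the ends are
\[
V^{\theta_1}(t_1)|0\rangle=e^{t_1L_{-1}}|\theta_1\rangle,\qquad
\langle0|V^{\theta_n}(t_n)
=t_n^{-2\Delta_{\theta_n}}\langle\theta_n^-|e^{L_1/t_n}.
\]
In \cite{BGS26} all $\Phi_i$ are also multiplied on the right by one constant
diagonal matrix. This only conjugates the $\check C_j$.

\paragraph{Convergence.}
The correlator in \eqref{eq:Phi} is a series indexed by a module and a level
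between each two adjacent fields. Our hypothesis is the following.
\begin{itemize}
\item[(C)] The series for $\Phi_i$ converges absolutely and locally uniformly on
some nonempty open annulus $U_i$ centered at $0$ and contained in
$|t_i|<|z|<\min(|t_{i+1}|,|z_0|)$.
\end{itemize}
This asks no more than is assumed in \cite{BGS26}. Indeed, each term is a
monomial in the ratios of consecutive points, with the $L_0$-weights as
exponents, and $\operatorname{Re}\Delta_{\sigma+mk}\sim km^2$. So if the terms
of each series are bounded at one configuration, then (C) holds whenever the
points are sufficiently far apart.

\section{Correlators as solutions of the RH problem}\label{sec:sol}

\subsection{Contiguity}

Let $a_+,a_-,b_+,b_-$ be pairwise distinct modulo $\Z$. For $\lambda$ equal to
any of them put
\[
h_\lambda(x)=\sum_{r\in\lambda+\Z}\gamma(r)\,x^r,\qquad
\gamma(r)=\prod_\pm\frac1{\Gamma(1+r-a_\pm)\,\Gamma(1+b_\pm-r)} .
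\]
These series solve \eqref{eq:hyp}. Each is one-sided, with leading coefficient
$\gamma(\lambda)\ne0$. Thus the $h_{a_\pm}$ are a basis of solutions for $|x|<1$,
and the $h_{b_\pm}$ are a basis for $|x|>1$. Continue both bases to the cut
plane $0<\arg x<2\pi$ and write
\begin{equation}\label{eq:M}
(h_{a_+},h_{a_-})=(h_{b_+},h_{b_-})\,M .
\end{equation}

\begin{lemma}\label{lem:cont}
The matrix $M$ depends only on $a_\pm,b_\pm$ modulo $\Z$.
\end{lemma}
\begin{proof}
The operator $D-a_\pm$ multiplies $\gamma(r)$ by $r-a_\pm$, which raises $a_\pm$
by $1$ in all four series. Likewise $b_\pm-D$ lowers $b_\pm$ by $1$. Apply these
operators to \eqref{eq:M}.
\end{proof}

\subsection{One vertex operator}

Fix $\theta$, and let $\rho$ and $\sigma$ run over two cosets of $\Z$ such that
$2\theta$, $2\rho$, $2\sigma$ and $\theta\pm\sigma\pm(\rho+k/2)$ are not
integers. Then the numbers \eqref{eq:ab} are pairwise distinct modulo $\Z$. For
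$v\in\M_\sigma$ and a covector $u$ of finite level on $\M_\rho$, consider the
rows $g=(g_+,g_-)$ and $f=(f_+,f_-)$ given by
\[
g_\vs=\langle u|V^\theta_{\rho,\sigma+\vs k/2}(t)\,\psi_\vs(z)|v\rangle,\qquad
f_\vs=\langle u|\psi_\vs(z)\,V^\theta_{\rho-\vs k/2,\sigma}(t)|v\rangle .
\]

\begin{lemma}\label{lem:hw}
Let $u,v$ be of highest weight, $t=1$ and $z=x$. Then $g=fC$ on the cut plane,
where $C\in\SL$ is the same for all $\rho,\sigma$ in the two cosets.
\end{lemma}
\begin{proof}
The leading coefficients of $g_\pm$ and $f_\pm$ are
\[
\mu_\pm=N(\rho,\theta,\sigma\pm\tfrac k2)\,N^\pm(\sigma),\qquad
\nu_\pm=N^\pm(\rho\mp\tfrac k2)\,N(\rho\mp\tfrac k2,\theta,\sigma).
\]
By \eqref{eq:hyp},
\[
g_\pm=\frac{\mu_\pm}{\gamma(a_\pm)}(1-x)^\theta h_{a_\pm},\qquad
f_\pm=\frac{\nu_\pm}{\gamma(b_\pm)}(x-1)^\theta h_{b_\pm}.
\]
By Lemma~\ref{lem:cont}, $C$ is periodic if these four fractions are periodic up
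to a common factor.

Put $d_{\vs\vs'}=a_\vs-b_{\vs'}$. The four arguments in the numerator of
\eqref{eq:N} are, in order, $k/2$ plus $1-d_{+-}$, $d_{--}$, $1-d_{-+}$,
$d_{++}$. In each of $\mu_\pm,\nu_\pm$ two of them are raised by $k/2$ and two
are lowered by $k/2$. Use $G_k(x)=G_k(x+k)/\Gamma(x)$ for the lowered ones and
for the shifted denominator, noting that $a_+-a_-=2\sigma+k-1$ and
$b_--b_+=1-k-2\rho$. With $e_\pm=e^{\mp\pi\ri(\rho-\sigma)}$ and a common factor
$P\neq0$, this gives
\begin{equation}\label{eq:table}
\begin{aligned}
\mu_+&=\frac{Pe_+}{\Gamma(1-d_{+-})\Gamma(d_{--})\Gamma(1+a_+-a_-)},&
\mu_-&=\frac{(-1)^{k-1}Pe_-\,\Gamma(a_+-a_-)}
{(k-1)!\,\Gamma(1-d_{-+})\Gamma(d_{++})},\\
\nu_+&=\frac{Pe_+}{\Gamma(1-d_{-+})\Gamma(d_{--})\Gamma(1+b_--b_+)},&
\nu_-&=\frac{Pe_-\,\Gamma(b_--b_+)}{(k-1)!\,\Gamma(1-d_{+-})\Gamma(d_{++})}.
\end{aligned}
\end{equation}
By the reflection formula, the fractions $\mu_+/\gamma(a_+)$,
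$\nu_+/\gamma(b_+)$, $\mu_-/\gamma(a_-)$, $\nu_-/\gamma(b_-)$ equal
$P\,\Gamma(1-d_{++})\Gamma(1-d_{--})/\pi$ times, respectively,
\[
e_+\sin\pi d_{--},\quad e_+\sin\pi d_{--},\quad
\frac{\pi e_-\sin\pi d_{++}}{(k-1)!\,\sin2\pi\sigma},\quad
\frac{\pi e_-\sin\pi d_{++}}{(k-1)!\,\sin\pi(2\rho+k)} .
\]
All four are $1$-periodic in $\rho$ and $\sigma$.

Finally, by \eqref{eq:BPZ} the Wronskians of $g$ and $f$ are
\[
(a_--a_+)\mu_+\mu_-\,x^{-k}(1-x)^{-k}\quad\text{and}\quad
(b_--b_+)\nu_+\nu_-\,x^{-k}(x-1)^{-k}.
\]
They are equal by \eqref{eq:table}, so $\det C=1$.
\end{proof}

\begin{prop}\label{prop:Y}
There is an invertible multivalued holomorphic matrix $Y(x)$ on
$\mathbb C\setminus\{0,1\}$ with the following properties.
\begin{enumerate}
\item[i)] Near $x=1$ we have
$Y=H(x)\diag\big((x-1)^{\theta^+},(x-1)^{\theta^-}\big)E$, with $H$ holomorphic
and invertible and $E\in\SL$.
\item[ii)] For all $\rho,\sigma,u,v$ there is a row $R$, holomorphic in
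$z\in\mathbb C^\times$ and in $\log t$, such that the series $g$ and $f$
converge to
\begin{equation}\label{eq:RY}
g=R\,Y(z/t)\quad(|z|<|t|),\qquad f=R\,Y(z/t)\,C^{-1}\quad(|z|>|t|).
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
Let $y(x)$ be the row $g$ of Lemma~\ref{lem:hw} for one choice of $\rho,\sigma$.
Let $Y$ have rows $y$ and $(x-1)y'$. It is invertible because the Wronskian does
not vanish. Since $\theta^+-\theta^-\notin\Z$, the Frobenius basis at $1$ gives
i), with $H(1)$ proportional to
$\left(\begin{smallmatrix}1&1\\ \theta^+&\theta^-\end{smallmatrix}\right)$.
Hence $Y'Y^{-1}$ is single-valued, and its only singularity in
$\mathbb C^\times$ is a simple pole at $1$.

Let first $u,v$ be of highest weight; by homogeneity take $t=1$. The monodromy
of $g$ is $\diag(e^{\pm2\pi\ri\sigma})$ along a small circle and
$C^{-1}\diag(e^{\pm2\pi\ri(\rho+k/2)})C$ along a large one. It is thus the same
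as that of $Y$, and $R=gY^{-1}$ is single-valued. The entries of $gE^{-1}$ are
solutions of \eqref{eq:BPZ} with monodromy $e^{2\pi\ri\theta^\pm}$ around $1$,
so they are $(x-1)^{\theta^\pm}$ times holomorphic functions. Hence $R$ is
holomorphic at $1$, and \eqref{eq:RY} holds.

The commutator of $L_m$ with any of the four products $V\psi_\vs$, $\psi_\vs V$
is given by the same operator
\[
\ell_m=z^{m+1}\partial_z+t^{m+1}\partial_t+(m+1)(\delta z^m+\Delta_\theta t^m).
\]
Moving the generators in $u$ and $v$ through the product, we obtain any pair
$(g,f)$ from the highest weight pair by one polynomial in the $\ell_m$. These
operators preserve the form \eqref{eq:RY}: with $x=z/t$,
\[
\ell_m(RY)=\big(\ell_mR+R\,(z^m-t^m)\,xY'Y^{-1}\big)Y,
\]
and $z^m-t^m$ cancels the pole of $Y'Y^{-1}$.
\end{proof}

\subsection{The first and last punctures}

Put $B(z_0,z)=(z_0-z)^{2\delta}\psi_{-\vs_0}(z_0)\psi_\vs(z)$.

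\begin{lemma}\label{lem:ends}
For $u$ and $v$ of finite level,
\begin{align*}
\langle u|\psi_\vs(z)\,e^{t_1L_{-1}}|\theta_1\rangle
&\in(z-t_1)^{\theta_1^\vs}\,\mathbb C[z],\\
\langle\theta_n^-|e^{L_1/t_n}B(z_0,z)|v\rangle
&\in(z^{-1}-t_n^{-1})^{\theta_n^\vs}\,\mathbb C[z^{-1}].
\end{align*}
\end{lemma}
\begin{proof}
The first claim follows from
$\psi_\vs(z)e^{t_1L_{-1}}=e^{t_1L_{-1}}\psi_\vs(z-t_1)$. For the second,
\eqref{eq:prim} gives
\[
[L_m,B]=(z^{m+1}\partial_z+z_0^{m+1}\partial_{z_0}+\delta q_m)B,\qquad
q_m=(m+1)(z^m+z_0^m)-2\,\frac{z^{m+1}-z_0^{m+1}}{z-z_0}.
\]
As $q_1=0$, moving $e^{L_1/t_n}$ to the right subtracts $t_n^{-1}$ from $z^{-1}$
and $z_0^{-1}$. So it suffices to show that
$\langle\theta_n^-|B|v\rangle\in z^{-\theta_n^\vs}\mathbb C[z^{-1}]$. For $m<0$
the operator above preserves this form, so we may take $v=|\sigma\rangle$, where
$\sigma+(\vs-\vs_0)k/2=\theta_n^-$.

Now use \eqref{eq:hyp} with $\rho=\theta_n^-$, $t=z_0$, and $(k/2)^-=-2\delta$
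in place of $\theta$. Up to a power of $z_0$, our matrix element is a series
solution $h(z/z_0)$ starting at the power $a_\vs$. Here $b_\vs=-\theta_n^\vs$,
and $b_\vs-a_\vs$ is $k-1$ or $2k-1$. Since this is a nonnegative integer, the
recursion for the coefficients stops at the power $b_\vs$.
\end{proof}

\subsection{Solution of the modified RH problem}

\begin{theorem}[{\cite[Theorem 4.4]{BGS26}}]\label{thm:main}
Assume \eqref{eq:gen} and {\rm(C)}. Then the functions \eqref{eq:Phi} extend
holomorphically to the regions $K_i$ and solve the $k$-modified RH problem. The
matrices $C_j$ have the form \eqref{eq:FN}, where $\check C_j\in\SL$ depends
only on $\theta_j$ and on $\sigma_{j-1},\sigma_j$ modulo $\Z$. The local system
lies in the $\boldsymbol\theta$-leaf and has Fenchel--Nielsen lengths $\sigma_j$
and angles $s_j$.
\end{theorem}

\begin{proof}
For $2\le i\le n-1$ let $Z_i$ be the annulus formed by $U_{i-1}$, $U_i$ and the
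region between them. Let $Z_1\ni0$ and $Z_n\ni\infty$ be the discs obtained by
filling in $U_1$ and $U_{n-1}$. These sets cover the sphere, $Z_i$ contains
$t_i$ and no other puncture, and $Z_i\cap Z_{i+1}=U_i$.

Let $2\le i\le n-1$. Apply Proposition~\ref{prop:Y} with $\theta=\theta_i$,
$\sigma\in\sigma_{i-1}+\Z$ and $\rho\in\sigma_i+k/2+\Z$. Put $Y_i=Y(z/t_i)$ and
$\check C_i=C$, and define $C_i$ by \eqref{eq:FN}. Since
$\psi_\vs\,s_i^{\mathsf p/k}=s_i^{-\vs/2}s_i^{\mathsf p/k}\psi_\vs$, the series
$\Phi_{i-1}$ and $\Phi_i\diag(s_i^{1/2},s_i^{-1/2})$ differ only in the order of
the adjacent fields $\bar V^{\theta_i}(t_i)$ and $\psi_\vs(z)$. Sum first over
the level between these two fields, and let $J$ label the remaining indices. By
\eqref{eq:RY},
\[
\Phi_{i-1}Y_i^{-1}=\sum_JR_J\ \text{ on }U_{i-1},\qquad
\Phi_iC_iY_i^{-1}=\sum_JR_J\ \text{ on }U_i,
\]
with the same matrices $R_J$, each holomorphic on $Z_i$. By (C) this series
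converges uniformly on every circle in $U_{i-1}$ and $U_i$. By the maximum
principle it converges on $Z_i$ to a holomorphic matrix $R_i$. Thus
\begin{equation}\label{eq:glue}
\Phi_{i-1}=R_iY_i\ \text{ on }U_{i-1},\qquad
\Phi_iC_i=R_iY_i\ \text{ on }U_i .
\end{equation}

At the ends put
\[
Y_1=\diag\big((z-t_1)^{\theta_1^\pm}\big),\qquad
Y_n=\diag\big((z^{-1}-t_n^{-1})^{\theta_n^\pm}\big).
\]
By Lemma~\ref{lem:ends}, $\Phi_1Y_1^{-1}$ and $\Phi_{n-1}Y_n^{-1}$ are series of
functions holomorphic on the discs $Z_1$ and $Z_n$. The maximum principle again
gives $\Phi_1=R_1Y_1$ and $\Phi_{n-1}=R_nY_n$, with $R_1,R_n$ holomorphic on
these discs.

As $K_i\subset Z_i\cup Z_{i+1}$, these formulas extend $\Phi_i$ to $K_i$.
Condition 1 of Definition~\ref{def:RH} is \eqref{eq:glue}, and condition 3 is
the local form of $Y_i$. On $U_i$, column $\vs$ of $\Phi_i$ is $z^{\vs\sigma_i}$
times a single-valued function. This is condition 2 there, and hence along the
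whole cut in $K_i$. Finally, the monodromy around $t_i$ is conjugate to that of
$Y_i$, which has trace $2\cos2\pi\theta_i$.
\end{proof}

\begin{remark}
The matrices $C_j$ and $E$ do not depend on $t_1,\dots,t_n,z_0$. So if the
correlators are continued analytically in these variables, as assumed in
\cite{BGS26}, the conclusion persists by the identity theorem. Also, integer
shifts of $\sigma_2,\dots,\sigma_{n-2}$ change neither $C_j$ nor $Y_j$. Linear
combinations of the shifted correlators therefore solve the same problem, which
is \cite[Corollary 4.6]{BGS26}.
\end{remark}

\appendix
\section{Invertibility at the punctures}\label{app}

This appendix is not used above. It shows that for generic positions
$\det\Phi$ has a pole of order exactly $k-1$ at each puncture.

\begin{prop}
Suppose the convergence in {\rm(C)} is locally uniform for $(t,z_0)$ in an open
set. Then each $H_i(t_i)$ is invertible for generic $(t,z_0)$.
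\end{prop}
\begin{proof}
No entry of any $\Phi_j$ vanishes identically. To see this, multiply all ratios
of consecutive points by a small $\varepsilon$. The dominant terms are finite in
number and involve only highest weight vectors. By \eqref{eq:gen} they have
nonzero coefficients and distinct exponents. The two entries of a row of
$\Phi_j$ have different monodromy, so they are linearly independent. Hence no
entry of $H_i$ vanishes identically.

For $w=z$ and for $w=z_0$, the matrix $F=(z_0-z)^{-2\delta}\Phi_jE^{-1}$
satisfies the BPZ equation
\[
\frac1k\,\partial_w^2F
=\sum_{p}\Big(\frac{\Delta(p)}{(w-p)^2}+\frac{\partial_p}{w-p}\Big)F,
\]
where $p$ runs over the other $n+1$ insertion points and $\Delta(p)$ is the
weight at $p$. Let $A^\pm_{\vs_0}(z_0,t)\,(z-t_i)^\lambda$ be the leading term
at $t_i$ of the entry $(\vs_0,\pm)$, so that $\lambda\in\theta_i^\pm+\Z_{\ge0}$.
The equation for $w=z$ gives $\Delta_\lambda=\Delta_{\theta_i}$, whence
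$\lambda=\theta_i^\pm$. So the nonzero functions $A^\pm_{\vs_0}$ are the entries
of $(z_0-t_i)^{-2\delta}H_i(t_i)$. The equation for $w=z_0$ gives
\[
\frac1k\,\partial_{z_0}^2A^\pm=\Big(\frac{\delta+\theta_i^\pm}{(z_0-t_i)^2}
+\sum_l\frac{\Delta_{\theta_l}}{(z_0-t_l)^2}
+\sum_l\frac{\partial_{t_l}}{z_0-t_l}\Big)A^\pm .
\]

Suppose that $\det H_i(t_i)\equiv0$. Then $A^-_{\vs_0}=\phi A^+_{\vs_0}$ with
the same $\phi\not\equiv0$ for both rows. Subtracting the equations, with primes
for $\partial_{z_0}$, we get
\[
\frac2k\,\phi'\,(A^+_{\vs_0})'
+\Big(\frac{\phi''}k-\sum_l\frac{\partial_{t_l}\phi}{z_0-t_l}
+\frac{(\theta_i^+-\theta_i^-)\phi}{(z_0-t_i)^2}\Big)A^+_{\vs_0}=0 .
\]
When $z_0$ goes around its circle, $A^+_+/A^+_-$ is multiplied by
$e^{-4\pi\ri\sigma_{n-1}}\ne1$. So $A^+_+$ and $A^+_-$ have nonzero Wronskian in
$z_0$, and both coefficients above vanish. Then $\phi'=0$, and the double pole
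at $z_0=t_i$ forces $\phi=0$, a contradiction.
\end{proof}

\end{document}
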